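# The weak charge seen by an atom: nuclear polarization in atomic parity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic parity violation is usually analyzed with a rigid, spherical nucleus. In this paper I derive the leading corrections due to virtual excitations of the nucleus and of the nucleons. Quadrupole fluctuations change the amplitude by the fraction $(387\pi/6125)\,\alpha^2B(E2)/\langle r^2\rangle^2$. In the samarium isotope ratio this would imitate a contact interaction at 19 TeV. The vector $\gamma Z$ box, so far set to zero in atoms, also contributes. I show that a recently proposed $-0.8\%$ correction is a double counting. The Standard Model prediction for cesium becomes $-73.24\pm0.02$, and I discuss the resulting bounds on new physics.

## Introduction

The purpose of this paper is to improve the relation between Atomic Parity Violation (APV) and the couplings of the Standard Model (SM). The measured amplitude is written as an atomic factor $\kappa_{PV}$ times a charge, which I decompose as

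$$Q_W^{\rm exp}=Q_W^{SM}+\Delta+\delta_NQ_W .\tag{1}$$

Here $Q_W^{SM}$ refers to a free electron with zero energy and momentum transfer, and $\delta_NQ_W$ is due to new physics. The term $\Delta$ comes from the internal dynamics of the target. Since atomic energies are far below nuclear ones, one might expect $\Delta$ to decouple. However, inside a nucleus of radius $R$ the electron has a kinetic energy of about $Z\alpha/R$, some 15 MeV in cesium. The expansion parameter is therefore $Z\alpha$, rather than a small ratio of scales.

Casalbuoni [1] used the Boulder cesium experiment [2] to obtain $0.28\le\delta_NQ_W\le2.08$ at 95% CL. He also discussed isotope ratios, where $\kappa_{PV}$ cancels. The present values are [3]

$$Q_W^{\rm exp}(Cs)=-72.41\pm0.42,\qquad Q_W^{SM}(Cs)=-73.26\pm0.01 .\tag{2}$$

Two questions about this comparison remain open.

The first concerns $Q_W^{SM}$. It has been argued that the standard radiative corrections [4] miss the exchange of fermion pairs, worth $-0.3\%$ [5] or $-0.8\%$ [6]. The latter gives $-72.67$, a shift larger than the error in (2). Gorchtein and Spiesberger [7] objected that the nuclear size suppresses the effect. The authors of ref. [6] replied that a nuclear form factor cannot remove a short-distance coefficient. I will settle the point without using the nuclear size.

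The second concerns $\Delta$, which is taken to be zero. The theory of nuclear effects uses spherical mean densities [8]. Deformation enters through the radii [9], and the latest study of samarium also parametrizes the nucleus by its radius and neutron skin [10]. The vector $\gamma Z$ box is dropped because it vanishes at zero energy [11].

Related effects are known: nuclear polarization of atomic levels [12], the tensor amplitude due to a static quadrupole moment [13], and nuclear corrections to beta decay [14]. To my knowledge, the contributions to $\Delta$ obtained below have not been calculated before.

## Atomic parity violation with a fluctuating nucleus

Let $\hat\rho_c$ and $\hat\rho_W$ be the operators for the nuclear charge and weak-charge densities, normalized to $Z$ and $Q_W$. The electron interacts through

$$H=-\hat U(\vec x)-\frac{G_F}{2\sqrt2}\,\gamma_5\,\hat\rho_W(\vec x),\qquad \hat U(\vec x)=\alpha\int d^3y\,\frac{\hat\rho_c(\vec y)}{|\vec x-\vec y|}.\tag{3}$$

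Consider first nuclear modes of energy $\omega\ll1/R\approx30$ MeV, such as rotations and low vibrations. Near the nucleus one can neglect the mass and total energy of the electron, as usual [15], and also $\omega$. The nuclear coordinates then become parameters. The ladder and crossed diagrams sum to the Dirac equation in a static field, which is averaged over nuclear configurations at the end.

The two chiralities decouple and satisfy

$$\mp\, i\,\vec\sigma\cdot\vec\nabla\,\psi_{R,L}=U\psi_{R,L}.\tag{4}$$

The boundary condition is imposed at $R\ll r\ll\min(1/\omega,Z\alpha/m_e)$. The atom feeds this region only through the regular $j=1/2$ wave, with the nucleus in its ground state. Waves accompanying an excited nucleus are generated at $r\sim R$ and decrease outwards. Hence $\psi_{R,L}$ approach the point-Coulomb solution with a coefficient that is *the same for every nuclear configuration*. All the atomic many-body physics is in this coefficient.

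The $s_{1/2}$ and $p_{1/2}$ orbitals are the sum and difference of the two chiral solutions. Therefore $\psi_s^\dagger\gamma_5\psi_p$ is proportional to $f=\frac12(\psi_R^\dagger\psi_R+\psi_L^\dagger\psi_L)$, an even functional of $U$. It follows that

$$1+\frac{\Delta}{Q_W}=\frac{\big\langle\int d^3x\,\hat\rho_W\,f[\hat U]\big\rangle}{\int d^3x\,\langle\hat\rho_W\rangle\,f[\langle\hat U\rangle]},\tag{5}$$

where the brackets denote the ground-state average, including orientations. The denominator is the standard expression, and already contains the finite size and the neutron skin.

*Solution for an arbitrary configuration.* Write $\psi_R=(1+i\vec\sigma\cdot\vec a+s+i\vec\sigma\cdot\vec b+\dots)\chi$, with $\chi$ a constant unit spinor, $\vec a$ of first order in $U$, and $s,\vec b$ of second order. Eq. (4) gives

$$\vec\nabla\cdot\vec a=U,\qquad\vec\nabla\times\vec a=0,\qquad-\vec\nabla s+\vec\nabla\times\vec b=U\vec a .$$

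Consequently

$$f=1+\vec a^{\,2}+2s+{\cal O}(Z^4\alpha^4),\qquad\nabla^2s=-\vec\nabla\cdot(U\vec a).\tag{6}$$

These equations can be solved in closed form. For two source points let $\vec r_i=\vec x-\vec y_i$ and $r_{12}=|\vec y_1-\vec y_2|$. Then $\vec a=(\alpha/2)\int d^3y_2\,\rho_c\,\hat r_2$. Direct differentiation gives

$$\nabla^2\ln(r_1+r_2+r_{12})=\frac1{r_1r_2},\qquad\nabla^2\,\frac{r_2-r_{12}}{2r_1}=\frac1{r_1r_2}-\frac{\hat r_1\cdot\hat r_2}{r_1^2}.$$

The right-hand sides add up to $\vec\nabla\cdot(\hat r_2/r_1)$, which determines $s$. Symmetrizing in the two points and adding $\vec a^{\,2}$, one gets

$$f=1-\alpha^2\!\int\! d^3y_1d^3y_2\,\rho_c(\vec y_1)\rho_c(\vec y_2)\left[\ln\frac{r_1+r_2+r_{12}}{r_0}+\frac{(r_1+r_2-r_{12})^2}{8r_1r_2}\right].\tag{7}$$

At large distance this is independent of the configuration, as required. The constant $r_0\sim R$ cancels in (5). A logarithm of this type also occurs in superallowed beta decay [14].

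Eq. (7) shows that APV measures the correlation $\langle\hat\rho_W\hat\rho_c\hat\rho_c\rangle$, which the standard treatment factorizes. For a spherical source, eq. (6) reduces to

$$f'=-4a^2/r.\tag{8}$$

For a uniform sphere this reproduces the known average $\langle f\rangle/f(0)=1-\frac{817}{3150}(Z\alpha)^2$ [8].

*Surface modes.* Take a uniform nucleus with surface $R(1+\beta Y_L)$, where $Y_L$ is a real normalized harmonic. Let $\beta_W$ be the deformation of the weak density. Products of deformations will stand for ground-state averages summed over the $2L+1$ components.

I set $R=1$ and factor out $Z\alpha$ and $Q_W$. With $u=3\beta/(2L+1)$, the fluctuations are

$$\delta\rho_c=\frac{3\beta}{4\pi}\,Y_L\,\delta(r-1),\qquad\delta U=u\,w\,Y_L,\qquad\delta\vec a=u\,\vec\nabla(\phi Y_L).$$

Solving $\nabla^2U=-4\pi\rho_c$ and $\vec\nabla\cdot\vec a=U$ gives the following radial functions, where the subscript 0 refers to the sphere.

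| | $r<1$ | $r>1$ |
|---|---|---|
| $U_0$ | $(3-r^2)/2$ | $1/r$ |
| $a_0$ | $r/2-r^3/10$ | $1/2-1/(10r^2)$ |
| $w$ | $r^L$ | $r^{-L-1}$ |
| $\phi$ | $\dfrac{r^{L+2}}{2(2L+3)}-\dfrac{r^L}{2(2L-1)}$ | $\dfrac{r^{-L-1}}{2(2L+3)}-\dfrac{r^{1-L}}{2(2L-1)}$ |

To second order in the deformation, changes of the mean densities cancel in (5). Two terms remain, $\int\delta\rho_Wf^{(1)}$ and $\int\rho_0f^{(2)}$, where $f^{(n)}$ is of order $n$ in $\delta U$.

The function $s$ is not needed explicitly. If $\nabla^2V=-4\pi\rho$ and $\nabla^2s=-\vec\nabla\cdot\vec J$, integration by parts gives $\int\rho s=-\frac1{4\pi}\int\vec\nabla V\cdot\vec J$. Thus

$$\int\delta\rho_cf^{(1)}=2\int\delta\rho_c\,\vec a_0\cdot\delta\vec a-\frac1{2\pi}\int\vec\nabla\delta U\cdot(\delta U\,\vec a_0+U_0\,\delta\vec a),$$

$$\int\rho_0f^{(2)}=\int\rho_0\,(\delta\vec a)^2-\frac1{2\pi}\int\delta U\,\vec\nabla U_0\cdot\delta\vec a .$$

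Now use $\delta\rho_W=(\beta_W/\beta)\delta\rho_c$ and $\int\delta U\,\vec a_0\cdot\vec\nabla\delta U=-\frac12\int U_0\,\delta U^2$. The result is

$$\frac{\Delta_L}{Q_W}=\frac{9(Z\alpha)^2}{4\pi(2L+1)^2}\Big[(I_1+I_2+I_3)\,\beta\beta_W+(I_4+I_5)\,\beta^2\Big].\tag{9}$$

The five terms involve only integrals of powers of $r$:

| | $L=1$ | $L=2$ |
|---|---|---|
| $I_1=2(2L+1)\,a_0(1)\,\phi'(1)$ | $-12/25$ | $-4/21$ |
| $I_2=\int_0^\infty U_0w^2r^2dr$ | $51/70$ | $103/252$ |
| $I_3=-2\int_0^\infty U_0[r^2w'\phi'+L(L+1)w\phi]\,dr$ | $117/70$ | $211/252$ |
| $I_4=3\int_0^1[r^2\phi'^2+L(L+1)\phi^2]\,dr$ | $87/175$ | $3/49$ |
| $I_5=-2\int_0^\infty U_0'\,w\,\phi'\,r^2dr$ | $-3/14$ | $-5/252$ |

For the quadrupole one finds

$$\frac{\Delta_2}{Q_W}=\frac{(Z\alpha)^2}{4\pi}\left[\frac{19}{50}\,\beta\beta_W+\frac{73}{4900}\,\beta^2\right].\tag{10}$$

The charge deformation is measured, since $B(E2;0^+\to2^+)=(3ZR^2\beta/4\pi)^2$ in units of $e^2$, and $R^2=5\langle r^2\rangle/3$. For collective motion, with $\beta_W=\beta$, I obtain

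$$\boxed{\;\frac{\Delta_2}{Q_W}=\frac{387\pi}{6125}\,\alpha^2\,\frac{B(E2)}{\langle r^2\rangle^2}\;}\tag{11}$$

This is a scalar effect, present also for nuclei of spin zero. The neglected terms are of relative order $(Z\alpha)^2$, $\beta$, $\omega R$ and $m_eR/Z\alpha$, to which one must add the surface diffuseness. I assign them an estimated error of 25%.

*A check.* The $L=1$ mode with $\beta_W=\beta$ is a rigid displacement by a distance $d$, with $\beta^2=4\pi d^2/3$. It cannot change the numerator of (5). Eq. (9) gives $+\frac{257}{350}(Z\alpha)^2d^2$, so the denominator must decrease by exactly this amount.

Averaging over the direction of the displacement replaces $\rho$ by $\rho+(d^2/6)\nabla^2\rho$. By (8), smearing the weak density gives $(d^2/2)f'(1)=-\frac8{25}d^2$. Smearing the charge gives $\delta a=(d^2/6)U_0'$, and hence

$$8\int_0^\infty\frac{dr}r\,\min(r^3,1)\,a_0\,\delta a=-\frac{29}{70}\,d^2 .$$

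The sum is $-\frac{257}{350}d^2$, as required.

## Corrections from short distances

*The vector $\gamma Z$ box.* For a free electron of energy $E$, this diagram adds to the weak charge the quantity [16]

$${\rm Re}\,\Box(E)=\frac{2E}\pi\,{\rm P}\!\!\int_0^\infty dE'\,\frac{{\rm Im}\,\Box(E')}{E'^2-E^2},$$

$${\rm Im}\,\Box(E)=\frac{\alpha}{2E^2}\int d\nu\,dQ^2\left[W_1+\frac{4E(E-\nu)-Q^2}{2Q^2}\,W_2\right].\tag{12}$$

Here $W_{1,2}$ are the $\gamma Z$ interference structure functions and $Q^2\ll M_Z^2$. The integration region is $E\ge(q+\nu)/2$, with $q^2=Q^2+\nu^2$. At low energy ${\rm Re}\,\Box=SE$, and doing the $E'$ integral first gives

$$S=\frac{4\alpha}{3\pi}\int d\nu\,dQ^2\left[\frac{2W_1}{(q+\nu)^3}+\frac{(2q+\nu)W_2}{Q^2(q+\nu)^2}\right].\tag{13}$$

For loop momenta $q\gg1/R$, the term $SE$ corresponds to a local operator with one derivative. With an unpolarized nucleon density $n(\vec x)$, three such operators are odd under parity and conserve chirality:

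$$n\,\gamma_5(E+U),\qquad\{n,\vec\Sigma\cdot\vec p\,\},\qquad\vec\Sigma\cdot\vec\nabla n .$$

In the first, gauge invariance requires the combination $E+U$. The second reduces to the first through the Dirac equation, with the mass term cancelling in the anticommutator. The third is odd under time reversal. Thus there is a single coefficient, which (13) fixes. For a bound electron

$$\Delta_{\rm box}=(ZS_p+NS_n)\,(m_e+\bar U),\qquad\bar U=\frac{6Z\alpha}{5R}.\tag{14}$$

This is the bound-state analogue of the effective momentum approximation [17]. In cesium $R=6.20$ fm, so the box must be evaluated at 15.8 MeV instead of zero.

Eqs. (9) and (13) can be compared for surface modes with $L\gg1$, in units of $(Z\alpha)^2Q_W\beta\beta_W/4\pi$. In this limit $(I_1,I_2,I_3)\to(-\frac25,1,2)/L$, and (9) gives $5.85/L^3$. Inserting $W_2=ZQ_W(9\beta\beta_W/4\pi)\,j_L^2(qR)\,\delta(\nu)$ in (13), and multiplying by $U(R)$, gives $6/L^3$. Exact equality is not expected, since a thin surface layer is not isotropic. The two independent calculations agree in sign and to 3% in size.

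Two contributions to $S$ have $q\gg1/R$. The first comes from excitations of the nucleon. For the proton ${\rm Re}\,\Box(155\ {\rm MeV})=(1.1\pm0.2)\times10^{-3}$ [18]. The function is nearly linear up to this energy, which lies well below the resonances. I take

$$S^{\rm inel}=(7\pm2)\times10^{-3}\ {\rm GeV}^{-1}$$

for both nucleons. Their equality is exact for isovector excitations, and the enlarged error allows for the rest.

The second is magnetic quasi-elastic scattering, for which $W_1=(1+\tau)W_2=\tau\,G_MG_M^Z\,\delta(\nu-Q^2/2M)$, with $M$ the nucleon mass. Putting $\tau=Q^2/4M^2=\sinh^2\eta$ in (13), one gets

$$S^{\rm mag}=\frac{8\alpha\,\mu\mu^Z}{3\pi M^2}\int_0^\infty dQ\,G_D^2\,P\left[\frac{e^{-3\eta}}2+\frac{(2\cosh\eta+\sinh\eta)\,e^{-2\eta}}{4\cosh^2\eta}\right].\tag{15}$$

Here $G_D=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$. Pauli blocking is included through the Fermi-gas factor $P=3x/4-x^3/16$ for $x=Q/k_F<2$, and $P=1$ above, with $k_F=0.26$ GeV.

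At $Q=0,0.1,\dots,1$ GeV the integrand is 0, 0.24, 0.35, 0.33, 0.25, 0.16, 0.09, 0.05, 0.03, 0.02, 0.01. The integral is therefore 0.16 GeV. The weak magnetic moments are $\mu^Z_{p,n}=Q_p\mu_{p,n}+Q_n\mu_{n,p}$, with $Q_p=0.071$ and $Q_n=-0.989$. This gives $\mu\mu^Z=5.8$ for the proton and 5.5 for the neutron. On average

$$S^{\rm mag}\approx6.3\times10^{-3}\ {\rm GeV}^{-1},$$

to which I assign a 50% model error.

*Exchange of fermion pairs.* The dominant term of ref. [6] comes from a loop of light fermions in the $Z$ propagator. Let the tree amplitude be $1/(Q^2+M_Z^2)$. Summed over fermions, the Fourier transform of their potential, eq. (A5) of that paper, is the finite-part integral

$$\delta D=c\;{\rm f.p.}\!\int_0^\infty\frac{t\,dt}{(t-M_Z^2)^2(t+Q^2)},\qquad c=\frac{g^2N_{\rm eff}}{96\pi^2\cos^2\theta_W}.$$

Here $N_{\rm eff}\approx14.5$ counts the fermions in units of one neutrino. Since $\Gamma(Z\to\nu\bar\nu)=g^2M_Z/(96\pi\cos^2\theta_W)$, one has $c=\Gamma_Z/\pi M_Z$. Using partial fractions and ${\rm f.p.}\int_0^\infty dt/(t-M_Z^2)^2=-1/M_Z^2$, I find

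$$\delta D=\frac{\Gamma_Z}{\pi M_Z}\left[\frac{Q^2\ln(Q^2/M_Z^2)}{(Q^2+M_Z^2)^2}-\frac1{Q^2+M_Z^2}\right].\tag{16}$$

The first term contains the whole long-range force. It vanishes at $Q=0$, and is below $2\times10^{-7}$ of the tree amplitude for $Q<100$ MeV. The second term is the tree amplitude multiplied by $-\Gamma_Z/\pi M_Z=-0.87\%$. It accounts for the entire $-0.86\%$ attributed to this diagram in ref. [6].

This second term is the wave-function counterterm of the $Z$. It converts a coupling defined at the pole into one defined at $Q=0$. But $Q_W^{SM}$ is already the amplitude at $Q=0$, normalized to $G_F$ from muon decay [4]. The $Z$ and $W$ self-energies enter it through $\Pi_{ZZ}(0)/M_Z^2-\Pi_{WW}(0)/M_W^2$, to which massless fermions do not contribute. Adding $-c$ makes the conversion twice.

The smaller vertex terms of refs. [5,6] must not be added either. The volume integral of a potential is its amplitude at $Q=0$, where these diagrams are part of the complete one-loop result [4]. This confirms the conclusion of ref. [7] at the level of point-like quarks.

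## Implications for new physics

*Cesium.* I estimate the quadrupole fluctuation of $^{133}$Cs by averaging the isotones $^{132}$Xe and $^{134}$Ba. They have $B(E2)=0.46$ and $0.66\ {\rm b}^2$ [19], and radii 4.79 and 4.83 fm [20]. Eqs. (11) and (14) give

$$\Delta_2=-0.008\pm0.003,\qquad\Delta^{\rm inel}=0.015\pm0.004,\qquad\Delta^{\rm mag}=0.013\pm0.007 .$$

The remaining nuclear excitations, including the giant resonances, I can only estimate. With the classical sum rules, eq. (9) indicates their size:

- For the giant quadrupole, $\beta^2=20\pi/(3AMR^2\omega)$ with $\omega=12.5$ MeV, which gives $-0.005$.
- For the giant dipole, the leading term is $\frac{48}{25}(Z\alpha)^2(Q_p-Q_n)N/(2AMR^2\omega)$ with $\omega=15$ MeV, which gives $+0.007$.

I allow $0\pm0.015$ for this whole group. This is a judgement and not a bound. The total is

$$Q_W^{SM}(Cs)+\Delta=-73.24\pm0.02 .\tag{17}$$

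The experimental value in (2) uses the atomic calculation of ref. [21]. Two other calculations [22,23] are in tension with it. Rescaling (2) with the values quoted in ref. [3], where $\kappa_{PV}$ is in units of $10^{-11}|e|a_B/N$, I get:

| $\kappa_{PV}$ | $\delta_NQ_W$ | 95% CL interval | $\Lambda_+$ (TeV) |
|---|---|---|---|
| 0.8977(40) [21] | $0.83\pm0.42$ | $[0.01,\ 1.65]$ | $>13.6$ |
| 0.8906(24) [22] | $0.25\pm0.33$ | $[-0.40,\ 0.90]$ | $>18.4$ |
| 0.8893(27) [23] | $0.15\pm0.35$ | $[-0.54,\ 0.84]$ | $>19.0$ |

The last column refers to the left-handed contact interaction of ref. [1] with positive sign, for which

$$\delta_NQ_W=\frac{6\sqrt2\,\pi A}{G_F\Lambda_+^2}.\tag{18}$$

The first row replaces the value $0.26\pm0.42$ obtained in ref. [6] from the same input. The limits on $Z'$ bosons and on oblique corrections derived there must be revised accordingly. Neither pair exchange nor nuclear polarization removes the two-standard-deviation difference in that row. Whether it is real depends on $\kappa_{PV}$.

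*Isotope ratios.* Let ${\cal R}$ be the amplitude for the heavier isotope, with weak charge $Q_W'$, divided by that for the lighter one. The term (14) varies smoothly with $A$, and changes the ratios below by at most about $4\times10^{-5}$. The quadrupole term does not cancel, because $B(E2)$ can change by an order of magnitude along a chain.

These ratios test mainly the weak charge of the proton. An omitted shift $\delta{\cal R}$ would be read as

$$\delta Q_p=\frac{Q_WQ_W'}{Z(Q_W-Q_W')}\,\frac{\delta{\cal R}}{\cal R}.$$

With the data of refs. [19,20], eq. (11) gives:

| Pair | $B(E2)$ (b$^2$) | rms radii (fm) | $10^4\,\delta{\cal R}/{\cal R}$ | $10^3\,\delta Q_p$ |
|---|---|---|---|---|
| $^{130,138}$Ba | 1.16, 0.23 | 4.83, 4.84 | $-1.8$ | $-2.2$ |
| $^{144,154}$Sm | 0.26, 4.36 | 4.95, 5.11 | $+6.3$ | $+6.8$ |
| $^{156,164}$Dy | 3.71, 5.60 | 5.16, 5.22 | $+2.4$ | $+3.6$ |
| $^{170,176}$Yb | 5.79, 5.30 | 5.29, 5.32 | $-0.8$ | $-1.9$ |

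The ytterbium entry is a small difference and is only indicative. A 5% change of $\beta_W/\beta$ between the two isotopes would alter it by half.

For comparison, the error on $Q_p$ is $4.5\times10^{-3}$ from Qweak, and the goal of P2 is about $1.4\times10^{-3}$ [3]. In samarium, omitting (11) would produce the same signal as the interaction (18) with $\Lambda_+\approx19$ TeV.

The effect also matters when the ratios are used to measure the neutron skin $t$. By (8), the skin changes the ratio by $-\frac{232}{525}(Z\alpha)^2\,\delta t/\langle r^2\rangle^{1/2}$. For the samarium pair, the systematics of antiprotonic atoms [24] give $\delta t\approx0.056$ fm, and hence $-1.0\times10^{-3}$. The new term cancels about 60% of this signal.

## Conclusions

In this paper I have shown that the APV amplitude depends on nuclear correlations as well as on mean densities. Eqs. (7), (11) and (14) give the leading corrections in closed form, and eq. (16) shows that the proposed correction from pair exchange should not be applied.

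For cesium, published predictions spread over 0.6 units are replaced by $-73.24\pm0.02$, where the nuclear part of the error is estimated. This does not narrow the allowed interval for new physics, whose width is set by the experiment and by $\kappa_{PV}$. For isotope ratios in deformed or transitional nuclei, the quadrupole term is comparable with the present error on the weak charge of the proton. It must be included if these measurements are to compete with electron scattering.

## References

1. Casalbuoni R., *The impact of atomic precision measurements in high energy physics*, talk at ICAP 2000, Florence (2000).
2. Wood C.S. *et al.*, *Science* **275**, 1759 (1997).
3. Erler J. and Kumar K.S., arXiv:2610.04508 (2026).
4. Marciano W.J. and Sirlin A., *Phys. Rev.* **D27**, 552 (1983); **D29**, 75 (1984).
5. Ghosh M., Grossman Y., Sieng C. and Yu B., *Phys. Rev.* **D112**, 113004 (2025); *Phys. Rev. Lett.* **135**, 251803 (2025).
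6. Flambaum V.V. and Samsonov I.B., arXiv:2602.22466 (2026).
7. Gorchtein M. and Spiesberger H., arXiv:2605.17059 (2026).
8. Fortson E.N., Pang Y. and Wilets L., *Phys. Rev. Lett.* **65**, 2857 (1990); Pollock S.J., Fortson E.N. and Wilets L., *Phys. Rev.* **C46**, 2587 (1992); Sil T. *et al.*, nucl-th/0501014 (2005).
9. Viatkina A.V. *et al.*, *Phys. Rev.* **C100**, 034318 (2019).
10. Roberts B.M., Dzuba V.A., West C.J. and Flambaum V.V., arXiv:2612.05092 (2026).
11. Blunden P.G., Melnitchouk W. and Thomas A.W., *Phys. Rev. Lett.* **107**, 081801 (2011); **109**, 262301 (2012). The second paper includes Pauli blocking in the axial box.
12. Plunien G., Müller B., Greiner W. and Soff G., *Phys. Rev.* **A43**, 5853 (1991).
13. Flambaum V.V., Dzuba V.A. and Harabati C., *Phys. Rev.* **A96**, 012516 (2017).
14. Gorchtein M., *Phys. Rev. Lett.* **123**, 042503 (2019); Cirigliano V. *et al.*, *Phys. Rev. Lett.* **133**, 211801 (2024); *Phys. Rev.* **C110**, 055502 (2024).
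15. Milstein A.I. and Sushkov O.P., hep-ph/0109257 (2001).
16. Gorchtein M. and Horowitz C.J., *Phys. Rev. Lett.* **102**, 091806 (2009); Sibirtsev A. *et al.*, *Phys. Rev.* **D82**, 013011 (2010), whose normalization I use.
17. Engel J., *Phys. Rev.* **C57**, 2004 (1998).
18. Gorchtein M., Spiesberger H. and Zhang X., arXiv:1509.08780 (2015).
19. Raman S., Nestor C.W. and Tikkanen P., *At. Data Nucl. Data Tables* **78**, 1 (2001).
20. Angeli I. and Marinova K.P., *At. Data Nucl. Data Tables* **99**, 69 (2013).
21. Dzuba V.A., Berengut J.C., Flambaum V.V. and Roberts B., *Phys. Rev. Lett.* **109**, 203003 (2012).
22. Porsev S.G., Beloy K. and Derevianko A., *Phys. Rev. Lett.* **102**, 181601 (2009); *Phys. Rev.* **D82**, 036008 (2010).
23. Sahoo B.K., Das B.P. and Spiesberger H., *Phys. Rev.* **D103**, L111303 (2021).
24. Trzcińska A. *et al.*, *Phys. Rev. Lett.* **87**, 082501 (2001).
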